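\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{M_{max}(X^n)}

\title{\bf Confidence Intervals for Unobserved Events\\ Under Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ observations are collected from a countable alphabet. When they are independent and identically distributed, a theorem of Painsky provides a dimension-free confidence interval (CI) for the probabilities of all the unobserved symbols. We remove this assumption. The sample may be collected in stages, each drawn from a distribution that depends on the past in any way, and the parameter of a symbol is its average sampling probability. For every list of stage lengths we obtain a finite-sample CI, namely the rule-of-three corrected for an explicit effective alphabet size. A single stage recovers Painsky's interval exactly. Stages of length one cover every stochastic process, with a length of at most $\log(1+n/\alpha)/n$. We prove a lower bound for every list of stage lengths: at the $95\%$ level, our CI exceeds the shortest possible one by at most $(0.026+o(1))/n$. When no stage is very short, we determine the shortest length up to $o(1/n)$. We also give a data-dependent CI that holds at all times for every process. Finally, we apply our results to the unobserved transitions of a Markov chain, with no mixing assumption.
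\end{abstract}

\section{Introduction}\label{intro}

Let $X^n$ be a sample of size $n$ from a countable alphabet $\X$, and write $N_u(X^n)$ for the number of times it contains the symbol $u$. We would like to bound, simultaneously, the probabilities of all the symbols with $N_u(X^n)=0$. Take, for example, a field survey that collects $1000$ specimens in two seasons. The sites of the second season are chosen after the first is over, and they favor habitats where new species are expected. How likely could a species have been under this design, if it was never collected? The same question arises when a software tester generates inputs from earlier ones, or when the observations are the consecutive words of a text.

For independent draws from a fixed distribution $p$ over $k$ symbols, the rule-of-three (ROT) with a Bonferroni correction gives an upper confidence limit of about $\log(k/\alpha)/n$. Painsky \cite[Theorem 1]{painsky} eliminated the dependence on $k$. His limit is
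\begin{equation}\label{painsky}
\min_{r\geq1}\Big(\frac1\alpha\max_{q\in[0,1]}q^{r-1}(1-q)^n\Big)^{1/r}.
\end{equation}
This interval relies on independence. As we show in Section \ref{tightness}, its worst-case coverage tends to zero if the sampling distribution may be updated just once, as in the survey above.

In this work we extend Painsky's theorem to every sampling process. Suppose the sample is collected in stages of lengths $n_1,\dots,n_B$. Set $m_{B+1}=\alpha$ and solve
\begin{equation}\label{recursion}
m_b\Big(1-\frac1{m_b}\Big)^{n_b}=m_{b+1},\qquad m_b>1,\qquad b=B,\dots,1.
\end{equation}
We call $\kappa=m_1$ the \textit{effective alphabet size}. Our main result, Theorem \ref{main}, is that
\[
\big[0,\;1-(\alpha/\kappa)^{1/n}\big]
\]
is a simultaneous CI of level $1-\alpha$ for the unobserved symbols, however each stage depends on the earlier ones. For $B=1$ it coincides with (\ref{painsky}). For $B=n$ there is no assumption at all, and $\kappa=n+\alpha$. For a fixed number $B$ of equal stages, $\kappa\sim n/(B\log^{(B)}n)$, where $\log^{(B)}$ is the $B$-fold iterated logarithm.

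Next, we construct a CI that depends on the number of distinct observed symbols and is valid at all times (Theorem \ref{anytime}). We then prove that $\kappa$ is the correct multiplicity for every list of stage lengths (Theorem \ref{tight}). Finally, we apply our results to Markov chains.

\section{Previous Work}\label{previous}

The ROT for a single event is discussed by Hanley and Lippman-Hand \cite{hanley}. Painsky \cite{painsky} treated the multinomial case as a selective inference problem, under the simultaneous-over-selected criterion of \cite{benjamini}. He derived (\ref{painsky}) by bounding the largest missing probability with an $r$-norm, and assessed its tightness by a numerical comparison with uniform distributions. Colombi et al.\ \cite{colombi1} studied the Bernoulli product model, for which they gave data-dependent intervals, lower bounds and stopping rules. Bayesian credible intervals were obtained in \cite{colombi2}. In all of these works the sampling units are independent and identically distributed (i.i.d.) given the unknown parameter.

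Dependence has received more attention for the missing mass \cite{good}, which is the total probability of the unobserved symbols. It was estimated for Markov chains with a bounded mixing time in \cite{pananjady}, used to choose adaptively among finitely many sources in \cite{bubeck}, and studied in adaptive software testing in \cite{bohme}. The missing mass may be of order one while every missing probability is of order $1/n$, so these results do not answer our question. We are not aware of an earlier analogue of (\ref{painsky}) for adaptive samples.

Several of our tools are classical. Bounds for a single sequence of dependent events, in terms of the sum of their conditional probabilities, go back to Freedman \cite{freedman}. The average conditional mean is a standard parameter for confidence sequences \cite{howard}, which rest on Ville's inequality \cite{ville}. Spending an error budget along a sequence is familiar from online testing \cite{foster}. The proof of Proposition \ref{moment} charges each symbol for the probability it receives, as in the Lagrangian relaxation of Whittle \cite{whittle}. Elimination in stages, and the iterated logarithms it produces, appear in best-arm identification with limited adaptivity \cite{agarwal}.

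\section{Problem Statement}\label{defs}

Throughout, $\X$ is countably infinite, $\alpha\in(0,1)$, logarithms are natural and $x_+=\max\{x,0\}$. A \textit{schedule} is a list of positive integers $n_1,\dots,n_B$ with sum $n$. A \textit{design} with this schedule consists of a filtration $\F_0\subseteq\dots\subseteq\F_B$ and random distributions $p_1,\dots,p_B$ over $\X$, where $p_b$ is $\F_{b-1}$-measurable. Given $\F_{b-1}$, the $n_b$ observations of stage $b$ are independent draws from $p_b$, and they are $\F_b$-measurable. Neither the distributions nor the rule that selects them are known to us.

An i.i.d.\ sample is a design with $B=1$. Every stochastic process on $\X$ is a design with $B=n$, where $p_i(u)=P(X_i=u\mid X^{i-1})$.

The parameter of a symbol is its average sampling probability, and our statistic of interest is the largest parameter of an unobserved symbol,
\[
\bar p(u)=\frac1n\sum_{b=1}^Bn_bp_b(u),\qquad \M=\max\{\bar p(u)\;|\;N_u(X^n)=0\}.
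\]
For an i.i.d.\ sample from $p$ we have $\bar p=p$, so this is the statistic of \cite{painsky}. We seek $T$ such that $P(\M\geq T)\leq\alpha$ for every design. Marginal probabilities cannot replace $\bar p$ in this generality. Indeed, if all the observations are copies of the first, a symbol with marginal probability $1-\alpha$ is missed with probability $\alpha$, however large $n$ is.

Our proofs control the quantity
\begin{equation}\label{pi}
\pi(u)=\prod_{b=1}^B\big(1-p_b(u)\big)^{n_b}\leq\big(1-\bar p(u)\big)^n,
\end{equation}
where the inequality is that of the arithmetic and geometric means. A lower confidence limit for $\pi(u)$ therefore gives an upper one for $\bar p(u)$. Almost surely, $\pi(u)>0$ for every unobserved $u$. We use the convention $0/0=0$.

\section{Known Sampling Schedule}\label{known}

The map $m\mapsto m(1-1/m)^{n_b}$ is an increasing bijection from $(1,\infty)$ to $(0,\infty)$. Hence (\ref{recursion}) has a unique solution, and $\kappa=m_1>\dots>m_{B+1}=\alpha$. For an integer $m$, this map gives the expected number of symbols that are missed by $n_b$ uniform draws from $m$ symbols. Informally, $\kappa$ is the alphabet size for which drawing each stage uniformly from the symbols not yet seen leaves $\alpha$ unobserved symbols at the end.

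The convex function $(1-q)^{n_b}$ lies above its tangent at $q=1/m_b$. That is, $(1-q)^{n_b}\geq A_b-C_bq$ on $[0,1]$, where
\[
C_b=n_b\Big(1-\frac1{m_b}\Big)^{n_b-1},\qquad A_b=\frac{m_{b+1}+C_b}{m_b}=\frac{m_{b+1}}{m_b}\Big(1+\frac{n_b}{m_b-1}\Big).
\]
Define $\theta_1=1$ and $\theta_{b+1}=\theta_b/A_b$. Multiplying the tangent inequality by $\theta_{b+1}$ gives
\begin{equation}\label{tangent}
\theta_b-\theta_{b+1}(1-q)^{n_b}\leq d_bq,\qquad\text{where}\quad d_b=\theta_{b+1}C_b=\theta_bm_b-\theta_{b+1}m_{b+1}>0.
\end{equation}
In particular, $\sum_bd_b=\kappa-\alpha\theta_{B+1}>0$.

\begin{proposition}\label{moment}
For every design with the schedule $n_1,\dots,n_B$,
\[
\E\sum_{u:\,N_u(X^n)=0}\Big(\frac1{\pi(u)}-\theta_{B+1}\Big)_+\leq\kappa-\alpha\theta_{B+1}.
\]
\end{proposition}

\begin{proof}
Let $\rho_b(u)=(1-p_b(u))^{n_b}$ and
\[
G_b(u)=\frac{\mathbf{1}(u\text{ does not appear before stage }b)}{\rho_1(u)\cdots\rho_{b-1}(u)},\qquad b=1,\dots,B+1.
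\]
Given $\F_{b-1}$, the variable $G_{b+1}(u)$ equals $G_b(u)/\rho_b(u)$ with probability $\rho_b(u)$, and is zero otherwise. By (\ref{tangent}),
\begin{equation}\label{drift}
\E\big[(G_{b+1}(u)-\theta_{b+1})_+\,\big|\,\F_{b-1}\big]\leq\big(G_b(u)-\theta_{b+1}\rho_b(u)\big)_+\leq\big(G_b(u)-\theta_b\big)_++d_bp_b(u).
\end{equation}
Sum over $u$. The expectation of $\sum_u(G_b(u)-\theta_b)_+$ is zero for $b=1$, and stage $b$ increases it by at most $d_b$.
\end{proof}

An unobserved symbol with $\pi(u)\leq\alpha/\kappa$ contributes at least $(\kappa-\alpha\theta_{B+1})/\alpha$ to the sum in Proposition \ref{moment}. The expected number of such symbols is therefore at most $\alpha$. Together with (\ref{pi}), this proves our main theorem.

\begin{theorem}\label{main}
Let $X^n$ be collected by any design with the schedule $n_1,\dots,n_B$, and let $\kappa$ be given by (\ref{recursion}). Then
\begin{equation}\label{strong}
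P\big(\pi(u)\leq\alpha/\kappa\text{ for some }u\text{ with }N_u(X^n)=0\big)\leq\alpha.
\end{equation}
Consequently,
\begin{equation}\label{CI}
P\big(\M\geq T\big)\leq\alpha,\qquad\text{where}\quad T=1-\Big(\frac\alpha\kappa\Big)^{1/n}\leq\frac{\log(\kappa/\alpha)}{n}.
\end{equation}
\end{theorem}

Let us examine the two extreme schedules. For $B=1$ we have $T=1/\kappa$, the root of $(1-T)^n=\alpha T$. It follows that
\[
\max_q q^{r-1}(1-q)^n\geq T^{r-1}(1-T)^n=\alpha T^r
\]
for every $r\geq1$, with equality at $r=1+nT/(1-T)$. Thus $T$ equals (\ref{painsky}), and Theorem 1 of \cite{painsky} is the case $B=1$.

For $B=n$ the recursion reads $m_b=m_{b+1}+1$, so $\kappa=n+\alpha$. Hence every stochastic process satisfies
\begin{equation}\label{universal}
P\Big(\M\geq\frac{\log(1+n/\alpha)}{n}\Big)\leq\alpha.
\end{equation}

If the design is confined to $k$ fixed symbols, then $\kappa$ may be replaced by $\min\{k,\kappa\}$, since $\E G_{B+1}(u)\leq1$ for each of them. The next property describes the schedules between the two extremes. Its proof is in Appendix \ref{appA}.

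\begin{property}\label{size}
The effective alphabet size satisfies the following.
\begin{enumerate}
\item For every schedule, $n/\log(1+n/\alpha)\leq\kappa\leq n+\alpha$.
\item For every schedule, $\alpha\theta_{B+1}\leq\kappa/(1+\log(\kappa/\alpha))$.
\item Fix $\alpha$ and $B$, and let $n\to\infty$ with every $n_b/n$ bounded away from zero. Then $\kappa\sim n_1/\log^{(B)}n$, and
\[
nT=\log(n_1/\alpha)-\log^{(B+1)}n+o(1).
\]
\end{enumerate}
\end{property}

Relative to (\ref{universal}), an i.i.d.\ sample thus saves about $(\log\log n)/n$. Two comparable stages save about $(\log\log\log n)/n$, and each further stage adds one more logarithm.

\section{Unknown Sampling Schedule}\label{unknown}

Suppose now that the update times, and even the sample size, depend on the data. We then regard $X_1,X_2,\dots$ as an arbitrary process, with stages of length one. Let $K_n$ be the number of distinct symbols in $X^n$, and write $\pi_n(u)=\prod_{i\leq n}(1-p_i(u))$. We show that the multiplicity $n$ in (\ref{universal}) can essentially be replaced by $K_n$.

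\begin{theorem}\label{anytime}
Let $a_0\geq a_1\geq\dots>0$ satisfy $\sum_ja_j\leq\alpha$. For every stochastic process on $\X$, with probability at least $1-\alpha$, we have $\pi_n(u)>a_{K_n}$ for all $n\geq1$ and all $u$ with $N_u(X^n)=0$. In particular,
\[
P\Big(\M\geq\frac{\log(1/a_{K_n})}{n}\text{ for some }n\geq1\Big)\leq\alpha.
\]
\end{theorem}

\begin{proof}
Let $Y_n=\sum_{u:\,N_u(X^n)=0}(1/\pi_n(u)-1)$, with $Y_0=K_0=0$. A symbol that is unobserved at time $n-1$ contributes at most $1/\pi_{n-1}(u)-1+p_n(u)$ to $\E[Y_n\mid\F_{n-1}]$. The sum of $p_n(u)$ over these symbols is the conditional probability that $X_n$ is new. Therefore
\[
\E\big[Y_n-(K_n-K_{n-1})\,\big|\,\F_{n-1}\big]\leq Y_{n-1}.
\]
Define $V_n=a_{K_n}Y_n+\sum_{j\geq K_n}a_j$. Since $a_j$ is nonincreasing and $K_n-K_{n-1}\in\{0,1\}$,
\[
V_n\leq a_{K_{n-1}}\big(Y_n-(K_n-K_{n-1})\big)+\sum_{j\geq K_{n-1}}a_j.
\]
Hence $V_n$ is a nonnegative supermartingale with $V_0\leq\alpha$. By Ville's inequality \cite{ville}, it ever reaches $1$ with probability at most $\alpha$. Finally, $V_n\geq a_{K_n}(Y_n+1)\geq a_{K_n}/\pi_n(u)$ for every unobserved $u$, and $\pi_n(u)\leq e^{-n\bar p(u)}$.
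\end{proof}

The choice $a_j=\alpha/((j+4)\log^2(j+4))$ has sum at most $\alpha/\log3$, and gives the length
\begin{equation}\label{Klength}
\frac1n\Big(\log\frac{K_n+4}{\alpha}+2\log\log(K_n+4)\Big).
\end{equation}
If $K_n\leq n^\gamma$ for some $\gamma<1$, then (\ref{Klength}) is at most $\gamma+o(1)$ times the length (\ref{painsky}), although it assumes nothing about the process.

\section{Tightness Analysis}\label{tightness}

Theorem \ref{main} was derived from a tangent line and a first-moment bound, and we now show that little was lost in these steps. For a given schedule, define
\[
F(t)=\sup P\big(\M\geq t\big),\qquad T^*=\inf\{t\;|\;F(t)\leq\alpha\},
\]
where the supremum is over all designs with this schedule. Thus $T^*$ is the shortest valid constant length. No valid data-dependent CI has a smaller maximal length. Let $\alpha'=-\log(1-\alpha)$.

\begin{theorem}\label{tight}
Fix $\alpha\in(0,1)$ and $\mu>0$, and let $n\to\infty$.
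\begin{enumerate}
\item Uniformly over all schedules, $F(\log(\kappa/\mu)/n)\geq1-e^{-\mu}-o(1)$. Consequently,
\[
\log(\kappa/\alpha')-o(1)\leq nT^*\leq nT\leq\log(\kappa/\alpha).
\]
\item Uniformly over all schedules with $\min_bn_b\geq(\log n)^4$, we have $F(\log(\kappa/\mu)/n)\to1-e^{-\mu}$. Consequently,
\[
nT^*=\log(\kappa/\alpha')+o(1).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{appB}. The lower bound uses a design that spreads each stage evenly over the candidates that have not yet appeared. For the second part we split the alphabet into random classes, and apply the argument of Proposition \ref{moment} to each class separately.

For $\alpha=0.05$ we have $\log(\alpha'/\alpha)<0.026$. Hence, for every schedule, our CI exceeds the optimum by at most $(0.026+o(1))/n$, out of a length of about $(\log n)/n$.

Theorem \ref{tight} also shows that (\ref{painsky}) fails under adaptive sampling. By Property \ref{size}, passing from one stage to two equal stages raises $\kappa$ from about $n/\log n$ to about $n/(2\log\log n)$. For every fixed $\mu$, the limit (\ref{painsky}) is therefore eventually below the two-stage value of $\log(\kappa/\mu)/n$. Its worst-case coverage tends to zero.

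For arbitrary processes we can say more. The stronger form (\ref{strong}) of our theorem is essentially exact at every sample size, and the second part of Theorem \ref{tight} does not extend to this schedule.

\begin{proposition}\label{single}
Let $B=n$, so that $\kappa=n+\alpha$.
\begin{enumerate}
\item For every $n$ and $\alpha$, inequality (\ref{strong}) fails for some design if $\kappa$ is replaced by a positive number smaller than $n$.
\item For every fixed $\alpha$, $\liminf_{n\to\infty}\big(nT^*-\log(\kappa/\alpha')\big)>0$.
\end{enumerate}
\end{proposition}

Last, we turn to the data-dependent CI of Section \ref{unknown}.

\begin{proposition}\label{pointwise}
The following lower bounds hold.
\begin{enumerate}
\item Let $T(x^n)$ be invariant under permutations of the alphabet, and suppose that $P(\M\geq T(X^n))\leq\alpha$ for every process. Then every sample $x^n$ with $K$ distinct symbols satisfies $nT(x^n)>\log(K+1)-1/2$.
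\item Let $g$ be a positive function such that $P(n\M\geq g(K_n)\text{ for some }n)\leq\alpha$ for every process. Then $\sum_{j\geq1}e^{-g(j)}\leq\alpha'$.
\end{enumerate}
\end{proposition}

In words, the leading term of (\ref{Klength}) is unavoidable at every single sample. Further, the summability condition of Theorem \ref{anytime} is necessary, so a term of order $\log\log K_n$ cannot be dropped. Both propositions are proved in Appendix \ref{appC}.

\section{Application to Markov Chains}\label{markov}

The parameter $\bar p$ is random in general, but our results also give CIs for fixed parameters. Let $X_0,X_1,\dots$ be a Markov chain on a countable state space, with an unknown transition matrix $Q$. Let $L_x$ be the number of visits to $x$ among $X_0,\dots,X_{n-1}$. A transition $(x,y)$ is unobserved if it is not one of the pairs $(X_{i-1},X_i)$, $i\leq n$.

Regard these pairs as a process over the alphabet of all pairs of states. Given the past, the pair $(x,y)$ has probability $\mathbf{1}(X_{i-1}=x)Q(x,y)$ at time $i$. Hence $\pi_n(x,y)=(1-Q(x,y))^{L_x}$, and Theorems \ref{main} and \ref{anytime} yield the following.

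\begin{theorem}\label{chain}
For every $Q$ and every initial distribution, with probability at least $1-\alpha$, all the unobserved transitions $(x,y)$ with $L_x\geq1$ satisfy
\[
Q(x,y)<1-\delta^{1/L_x}\leq\frac{\log(1/\delta)}{L_x},\qquad\text{where}\quad\delta=\frac{\alpha}{n+\alpha}.
\]
The same holds simultaneously for all $n$ with $\delta=a_{K_n}$, where $a_j$ is as in Theorem \ref{anytime} and $K_n$ is the number of distinct observed transitions.
\end{theorem}

Theorem \ref{chain} requires no stationarity, irreducibility or mixing, and no bound on the number of states.

Its constant $\delta$ cannot be raised above $\alpha'/n$. To see this, start a chain at $1$, and let it move from $j\geq1$ to $j+1$ with probability $1-\delta$, and to an absorbing state $0$ otherwise. If it is absorbed from some state $j$ within $n$ steps, then $(j,j+1)$ is unobserved, $L_j=1$, and the bound fails. Validity therefore forces $(1-\delta)^n\geq1-\alpha$, so $\delta\leq\alpha'/n$.

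\section{Discussion}

We have shown that a dimension-free CI for unobserved events exists for every sampling process. Its length is governed by a single number, the effective alphabet size $\kappa$. This number ranges from about $n/\log n$ for an i.i.d.\ sample to $n+\alpha$ for an arbitrary process, and our lower bound matches it for every schedule.

Let us return to the survey of Section \ref{intro}, with $n=1000$ and $\alpha=0.05$. Had the sample been i.i.d., we would have $\kappa\approx128$ and the interval $[0,0.00782]$. With two seasons of $500$ specimens, $\kappa\approx325$ and the interval is $[0,0.00874]$. With no assumption on how the specimens were collected, it is $[0,0.00985]$.

One constant remains open. For schedules with a stage shorter than $(\log n)^4$, we have located $nT^*$ only within a window of width $\log(\alpha'/\alpha)+o(1)$. Proposition \ref{single} shows that the lower end of this window is not the answer for $B=n$, and we do not know the exact value there.

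\appendix

\section{A Proof for Property \ref{size}}\label{appA}

Let $h_b=\log(m_b/m_{b+1})=-n_b\log(1-1/m_b)$. Then $\sum_bh_b=\log(\kappa/\alpha)$, and
\begin{equation}\label{hb}
\frac{n_b}{m_b}\leq h_b\leq\frac{n_b}{m_b-1}.
\end{equation}
Bernoulli's inequality gives $m_{b+1}\geq m_b-n_b$, so $\kappa\leq n+\alpha$. Since $m_b\leq\kappa$, summing (\ref{hb}) gives $n/\kappa\leq\log(\kappa/\alpha)\leq\log(1+n/\alpha)$. This is the first part.

By the formula for $A_b$ and (\ref{hb}),
\[
\frac{\kappa}{\alpha\theta_{B+1}}=\prod_b\Big(1+\frac{n_b}{m_b-1}\Big)\geq1+\sum_bh_b,
\]
which is the second part.

For the third part, apply the first to the last stage alone. This gives $h_B\sim\log m_B\sim\log n$. In particular every $m_b$ with $b\leq B$ tends to infinity, so $h_b\sim n_b/m_b$. For $b<B$,
\[
h_be^{h_b}\sim\frac{n_b}{m_{b+1}}\sim\frac{n_b}{n_{b+1}}h_{b+1}.
\]
By backward induction, $h_b\to\infty$ and $h_b\sim\log h_{b+1}$. Hence $\kappa\sim n_1/h_1\sim n_1/\log^{(B)}n$. Finally, $nT=\log(\kappa/\alpha)+O((\log n)^2/n)$. \qed

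\section{A Proof for Theorem \ref{tight}}\label{appB}

Put $\lambda=\log(\kappa/\mu)$. By Property \ref{size}, $\lambda\sim\log\kappa\sim\log n$ and $\theta_{B+1}=o(\kappa)$, uniformly over schedules. All the estimates below are uniform as well. It suffices to prove the statements about $F$. Those about $T^*$ follow from Theorem \ref{main} and from letting $\mu$ approach $\alpha'$ from either side.

\subsection{The lower bound}

We use the fact that, for independent draws, the indicators of absence of distinct symbols are negatively associated \cite{dubhashi}. In particular, their covariances are nonpositive. Further, if $U$ is the sum of $j$ such indicators, each with mean $\rho$, then
\begin{equation}\label{NA}
\E(1-\sigma)^U\leq(1-\rho\sigma)^j\qquad\text{for all }\sigma\in[0,1],
\end{equation}
where $0^0=1$.

\medskip\noindent\textit{The design.} Fix $\eta\in(0,1/4)$ and let $R=(\log n)^2$. For large $n$ we have $\kappa\geq R>\alpha$. Let $J$ be the last stage with $m_J\geq R$. By (\ref{hb}), for large $n$,
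\[
\sum_{b\leq J}\frac{n_b}{m_b}\geq\Big(1-\frac1R\Big)\log\frac\kappa R\geq(1-\eta)\lambda.
\]
Hence there are $I\leq J$ and numbers $q_1,\dots,q_I$ with
\[
q_b=\frac1{(1-\eta)m_b}\quad(b<I),\qquad0<q_I\leq\frac1{(1-\eta)m_I},\qquad\sum_{b\leq I}n_bq_b=\lambda.
\]
Take $\lfloor(1-2\eta)\kappa\rfloor$ candidate symbols and one spare symbol. Let $U_b$ be the number of candidates that do not appear before stage $b$.

In stage $b\leq I$, if $U_b\leq(1-\eta)m_b$, give each of these candidates probability $q_b$ and put the remaining mass on the spare symbol. Otherwise, \textit{abort}. After an abort, and after stage $I$, put all the mass on the spare symbol. If there is no abort and $U_{I+1}\geq1$, then $n\M\geq\lambda$.

\medskip\noindent\textit{An abort is unlikely.} Write $\rho_b=(1-q_b)^{n_b}$, and let $b<I$. Since $q_b\geq1/m_b$ and $1-(1-q)^{n_b}$ is concave in $q$,
\[
\rho_b\leq\frac{m_{b+1}}{m_b},\qquad(1-\eta)(1-\rho_b)\leq1-\frac{m_{b+1}}{m_b}.
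\]
Suppose there is no abort in stages $1,\dots,b$. Given the past, $U_{b+1}/m_{b+1}$ then has mean at most $U_b/m_b$, and variance at most
\[
\frac{U_b\rho_b(1-\rho_b)}{m_{b+1}^2}\leq\frac{(1-\eta)(1-\rho_b)}{m_{b+1}}\leq\frac1{m_{b+1}}-\frac1{m_b}.
\]
Thus $(U_b/m_b)_{b\leq I}$, stopped at an abort, is a supermartingale that starts at $1-2\eta$ or below. Its martingale part has variance at most $1/m_I\leq1/R$. An abort requires this part to exceed $\eta$. By Kolmogorov's maximal inequality, this has probability at most $1/(\eta^2R)=o(1)$.

\medskip\noindent\textit{A candidate remains unobserved.} Let $\sigma_b=\rho_b\cdots\rho_I$ and $\sigma_{I+1}=1$. By (\ref{NA}), the sequence
\[
(1-\sigma_b)^{U_b}\,\mathbf{1}(\text{no abort before stage }b),\qquad b\leq I+1,
\]
is a supermartingale. Therefore
\[
P(\text{no abort and }U_{I+1}=0)\leq(1-\sigma_1)^{U_1}\leq e^{-U_1\sigma_1}.
\]
Every $q_b$ is at most $2/R$, so $\sigma_1=\exp(-\lambda-O(\lambda/R))\sim\mu/\kappa$, and $U_1\sigma_1\to(1-2\eta)\mu$. We conclude that $F(\lambda/n)\geq1-e^{-(1-2\eta)\mu}-o(1)$. Letting $\eta\to0$ proves the first part.

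\subsection{The upper bound for long stages}

Take any design with $\min_bn_b\geq(\log n)^4$. Fix an integer $r\geq2$, and set $s=1/r+1/r^2$ and $\epsilon=(\log n)^{-5/4}$. All the auxiliary randomness below is independent of the design.

\medskip\noindent\textit{Random classes.} Assign each symbol to one of $r$ classes, independently and uniformly. Let $q_b(u)=\min\{p_b(u),\lambda/n_b\}$. Notice that $n\bar p(u)\geq\lambda$ implies $\sum_bn_bq_b(u)\geq\lambda$.

Call stage $b$ \textit{unbalanced} if the sum of $q_b$ over some class exceeds $s$. We have $\sum_uq_b(u)\leq1$ and $\sum_uq_b(u)^2\leq\lambda/n_b$. Applying Hoeffding's inequality conditionally on $p_1,\dots,p_B$, the probability that some stage is unbalanced is at most
\[
r\sum_b\exp\Big(-\frac{2n_b}{r^4\lambda}\Big)=o(1).
\]
In an unbalanced stage we redefine $q_b$ to be zero. The sum of $q_b$ over each class is then always at most $s$.

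\medskip\noindent\textit{Poisson sampling.} Extend the observations of stage $b$ to an infinite i.i.d.\ sequence from $p_b$, and let $\nu_b$ be an independent Poisson variable with mean $(1-\epsilon)n_b$. The Chernoff bound gives $P(\nu_b>n_b)\leq e^{-\epsilon^2n_b/2}$, and $\epsilon^2n_b\geq(\log n)^{3/2}$. Hence $\nu_b\leq n_b$ for all $b$ with probability $1-o(1)$.

Mark each of the first $\nu_b$ draws independently, with probability $q_b(u)/p_b(u)$ if the draw equals $u$. Let $\mathcal G_b$ be generated by $\F_b$, the classes, and the auxiliary variables of the first $b$ stages. Given $\mathcal G_{b-1}$, the events that a symbol $u$ receives no mark in stage $b$ are independent over $u$, with probabilities
\[
\rho'_b(u)=e^{-(1-\epsilon)n_bq_b(u)}\geq(1-q_b(u))^{n_b}.
\]

\medskip\noindent\textit{A product over the classes.} Let $G'_b(u)$ be the indicator that $u$ has no mark before stage $b$, divided by $\rho'_1(u)\cdots\rho'_{b-1}(u)$. By the last display and (\ref{tangent}), inequality (\ref{drift}) holds with $G'$, $\rho'$, $q_b$ and $\mathcal G$ in place of $G$, $\rho$, $p_b$ and $\F$. Hence, for each class $j$,
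\[
S^j_b=\sum_{u\text{ in class }j}\big(G'_b(u)-\theta_b\big)_++s\,\theta_bm_b
\]
is a nonnegative supermartingale with $S_1^j=s\kappa$. Moreover, $S^1_{b+1},\dots,S^r_{b+1}$ are independent given $\mathcal G_{b-1}$.

Put $z=e^{(1-\epsilon)\lambda}-\theta_{B+1}$. Since $\epsilon\lambda\to0$ and $\theta_{B+1}=o(\kappa)$, we have $z\sim\kappa/\mu$. The function $x\mapsto(1-x/z)_+$ is convex and nonincreasing, so each $(1-S_b^j/z)_+$ is a submartingale with values in $[0,1]$. By conditional independence, so is their product. Therefore
\[
P\big(S^j_{B+1}<z\text{ for all }j\big)\geq\E\prod_{j=1}^r\Big(1-\frac{S^j_{B+1}}z\Big)_+\geq\Big(1-\frac{s\kappa}z\Big)_+^r\longrightarrow(1-s\mu)_+^r.
\]

Now suppose that no stage is unbalanced and that $\nu_b\leq n_b$ for all $b$. An unobserved symbol with $n\bar p(u)\geq\lambda$ then has no marks, and $G'_{B+1}(u)\geq e^{(1-\epsilon)\lambda}$. Its class therefore has $S^j_{B+1}\geq z$. We obtain $F(\lambda/n)\leq1-(1-s\mu)_+^r+o(1)$. Letting $r\to\infty$ gives $F(\lambda/n)\leq1-e^{-\mu}+o(1)$, which completes the proof. \qed

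\section{Proofs for Propositions \ref{single} and \ref{pointwise}}\label{appC}

\begin{proof}[Proof of Proposition \ref{single}]
For the first part, let $0<\kappa'<n$ and $\beta=\min\{1,\alpha n/\kappa'\}$, so that $\beta>\alpha$. Draw $n-1$ out of $n$ symbols uniformly without replacement. In the last step, draw the remaining symbol $u$ with probability $1-\beta$, and a spare symbol otherwise. With probability $\beta$ the symbol $u$ is unobserved, and
\[
\pi(u)=\beta\prod_{j=2}^n\Big(1-\frac1j\Big)=\frac\beta n\leq\frac\alpha{\kappa'}.
\]

For the second part, fix $\mu>0$ and let $\nu=\mu\sqrt e$, $m=\lceil\sqrt n\,\rceil$ and $\ell=\lceil m\log(m/\nu)\rceil$. Start with $n-\ell$ symbols, and draw without replacement until $m$ remain. Then make $\ell$ independent uniform draws from these $m$ symbols. The number that are still unobserved converges in law to a Poisson variable with mean $\nu$ \cite{erdos}. Each of them has accumulated a total sampling probability of $\log(n/\nu)+o(1)$.

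There are $m$ draws left, in which any unused mass goes to a spare symbol. If at least two of the $m$ symbols are unobserved, draw once uniformly from two of them. The one that is not drawn gains $1/2$. If exactly one is unobserved, give it probability $1/(2m)$ in each draw. It gains $1/2$, and stays unobserved with probability tending to $e^{-1/2}$.

Hence $n\M\geq\log(n/\mu)+o(1)$, with a nonrandom error term, on an event whose probability tends to
\[
1-e^{-\nu}(1+\nu-\mu)>1-e^{-\mu}.
\]
By continuity, the left side exceeds $\alpha$ for some $\mu<\alpha'$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pointwise}]
For the first part, fix $x^n$ and a set of $K+1$ symbols. At the times when $x_i$ is new, draw uniformly from the symbols of this set that have not yet appeared. At the other times, copy the earlier observation that $x_i$ repeats. The resulting sample is always a relabeling of $x^n$, so $T(X^n)=T(x^n)$. The symbol that is left has
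\[
n\bar p(u)=\sum_{j=2}^{K+1}\frac1j>\log(K+1)-\frac12.
\]
Since $\alpha<1$, the value $nT(x^n)$ must exceed this sum.

For the second part, fix $q\in(0,1)$ and let $X_1=1$. While exactly $j$ symbols have appeared, draw the symbol $j+1$ with probability $q$, and the symbol $1$ otherwise. The CI fails if, for some $j$, the symbol $j+1$ is missed in its first $\lceil g(j)/q\rceil$ trials. These events are independent, so for every $J$,
\[
\prod_{j=1}^J\Big(1-(1-q)^{\lceil g(j)/q\rceil}\Big)\geq1-\alpha.
\]
Let $q\to0$, use $1-x\leq e^{-x}$, and let $J\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{freedman} D. Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \textit{Annals of Probability}, 1, 1973.
\end{thebibliography}

\end{document}
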